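\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\TM}{\mathbb{T}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Ib}{\bar{I}}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\co}{\colon}
\newcommand{\rel}[1]{\langle #1\rangle}
\let\phi=\varphi
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
We prove a diamond lemma for algebras whose relations are those of a Coxeter group, up to dots and shorter words. It holds for every Coxeter system and every coefficient ring, and it answers a question of Elias, who treated the symmetric groups. No ambiguity can be removed from our list. In type $A$ it is Elias's list with one entry deleted.

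We also extend the lemma to real hyperplane arrangements.
\end{abstract}

\title{A sharp diamond lemma for Hecke-type algebras in all Coxeter types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:intro}

Many algebras are built by adding error terms to the presentation of a Coxeter group. Fix a Coxeter system $(W,S)$ and a ring $R$, whose elements we call \emph{dots}. Adjoin a \emph{crossing} $T_s$ for each $s \in S$, and impose relations
\begin{subequations} \label{eq:pres}
\begin{align}
T_s f &= \phi_s(f)\, T_s + \pa_s(f) && (f \in R), \label{eq:dot}\\
T_s T_s &= \text{shorter terms}, \label{eq:quad}\\
\underbrace{T_s T_t T_s \cdots}_{m} &= \lambda \underbrace{T_t T_s T_t \cdots}_{m} + \text{ shorter terms} && (m = m_{st} < \infty), \label{eq:braid}
\end{align}
\end{subequations}
where $\lambda$ is a unit of $R$. One may also add colors, as for quiver Hecke algebras, and forbid certain crossings, as for Webster algebras. We call this a \emph{Hecke-type presentation} (Definition \ref{def:colored}).

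Choose a reduced expression $\un{w}$ for each $w \in W$. The products $T_{\un{w}}$ always span the algebra over $R$, but they need not be independent. For example, if $\pa_s = 0$ and $T_s T_s = \beta \in R$, then the two ways of simplifying $T_sT_sT_s$ give $(\phi_s(\beta) - \beta) T_s = 0$. A word which can be simplified in two ways is an \emph{ambiguity}. A diamond lemma says that a short list of ambiguities accounts for every possible collapse.

Bergman's diamond lemma \cite{Bergman} requires a direction for each relation, and already for $S_4$ no choice of directions works. Elias \cite{Elias} overcame this for symmetric groups, by working modulo the commuting relations and orienting the others with Manin--Schechtman theory. For commutative rings of dots, he proved that the $T_{\un w}$ form a basis if and only if eight types of ambiguity are resolvable. With $s,t,u$ denoting consecutive simple reflections, they are
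\begin{equation} \label{eq:eliaslist}
sfg, \quad ssf, \quad stsf, \quad sss, \quad ssts, \quad stss, \quad ststs, \quad stsuts.
\end{equation}
Such an orientation is not expected to exist in general, even in type $D$. In \cite[\S 5.4]{Elias} he asked for a diamond lemma for arbitrary Coxeter groups, with braid relations usable in both directions and with a classification of the minimal ambiguities. He suggested that the loops coming from finite parabolic subgroups of rank three should play a role.

We prove such a lemma. Call an ambiguity \emph{resolvable} if its two outcomes agree modulo relations applied to strictly shorter words. The following is stated precisely as Theorem \ref{thm:colored}.

\begin{thm} \label{thm:intro}
Consider a Hecke-type presentation for any Coxeter system, over any ring $R$. The elements $T_{\un w}$ form a basis over $R$ if and only if the following ambiguities are resolvable:
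\begin{itemize}
\item $sfg$, $ssf$ and $sss$, for each $s \in S$;
\item $(sts\cdots)f$, $s(sts\cdots)$ and $t(tst\cdots)$, for each braid relation $sts\cdots = tst\cdots$;
\item one Zamolodchikov cycle for each three-element subset of $S$ generating a finite group.
\end{itemize}
\end{thm}

The list is optimal, in the following sense (Theorem \ref{thm:sharp}).

\begin{thm} \label{thm:introsharp}
For every Coxeter system and every ambiguity on this list, there is a colored Hecke-type presentation in which that ambiguity is the only unresolvable one.
\end{thm}

Even for symmetric groups this improves on \cite{Elias}. The ambiguity $ststs$ in \eqref{eq:eliaslist} is redundant, the dots need not commute, and each of the other seven types is needed (Corollary \ref{cor:typeA}).

We deduce Theorem \ref{thm:intro} from a more general result, Theorem \ref{thm:main}. There each crossing is replaced by a bimodule, and $W$ may be replaced by the groupoid of chambers of a real hyperplane arrangement, which need not be simplicial. The proof uses no orientation and no classification of Coxeter groups. We induct on length, and keep track only of the last letter of a word. The possible last letters for $w$ are the vertices of a simply connected complex, whose $2$-cells are the Zamolodchikov cycles.

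\begin{remark}
Here are the closest results known to us. In type $A$, Lai, Nakano and Xiang \cite{LNX} give a basis criterion with noncommutative dots but undeformed braid relations. Minets \cite{Minets} treats deformed braid relations when $\pa_s$ is inner, under further hypotheses. For general $W$, Etingof and Rains \cite{ER} reduce flatness to rank three for one particular family, in which $T_s^2=1$. They do so by computing the rank three flatness loci and applying deformation theory. General frameworks for rewriting in diagrammatic algebras are developed in \cite{Dupont, Schel, BS, GLM}; with these, one must still find the ambiguities of each new presentation.
\end{remark}

\begin{remark}
Two ideas below are borrowed. That rank three governs the relations among braid relations is due to Tits \cite{Tits}, and was developed in \cite{RT, GGM, EW}. In particular, our ambiguities without dots match the three-dimensional generators of the De Concini--Salvetti resolution \cite{DS} for the group $W$. That a filtered algebra has the expected size when the syzygies of its leading terms lift is the principle behind the PBW theorems of \cite{BG, CS, ASS}.
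\end{remark}

\section{Rewriting by length}
\label{sec:filtered}

\subsection{Relations and their leading terms}

Throughout, $R$ is a direct sum of unital rings, which need not be commutative. All $R$-modules $M$ satisfy $RM=M$, and $\ot$ means $\ot_R$. Let $M$ be an $R$-bimodule, with tensor ring $\TM = \bigoplus_n \TM_n$.

\begin{defn}
A \emph{free filtered ring on $M$} is a ring $F$ with an exhaustive filtration $R = F_0 \subset F_1 \subset \cdots$ and an identification $\gr F = \TM$. The image in $\TM_n$ of an element of $F_n$ is its \emph{leading term}. A \emph{relation of degree $d \ge 1$} is a sub-bimodule $\RC \subset F_d$.
\end{defn}

Fix a family of relations $\RC_\rho$ of degrees $d_\rho$, and let $P_\rho \subset \TM_{d_\rho}$ be the bimodule of leading terms of $\RC_\rho$. Let $I \subset F$ be the ideal generated by the relations, and set
\[ I_n = \sum_{i + d_\rho + j \le n} F_i \RC_\rho F_j, \qquad \Ib_n = I_n/I_{n-1}. \]
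Thus $I_n$ consists of what can be deduced using only words of length at most $n$. The sum $\Ib = \bigoplus \Ib_n$ is a graded $\TM$-bimodule. Taking leading terms gives a bimodule map $\lt \co \Ib \to \TM$, whose image is the ideal generated by the $P_\rho$. Its kernel in degree $n$ is $(I_n \cap F_{n-1})/I_{n-1}$. So if $\lt$ is injective, then $I \cap F_n = I_n$ for all $n$, and $\gr(F/I) = \TM/\lt(\Ib)$. We also have
\begin{equation} \label{eq:peiffer} \lt(a)\, a' = a \lt(a') \qquad (a, a' \in \Ib), \end{equation}
since both sides are represented by the product of representatives of $a$ and $a'$.

\begin{defn} \label{def:dotamb}
Each relation $\RC_\rho$ has a \emph{dot ambiguity}, of degree $d = d_\rho$. It is \emph{resolvable} if $\RC_\rho \cap F_{d-1} \subset I_{d-1}$. In that case, lifting $y \in P_\rho$ to $\RC_\rho$ gives a well-defined class $\rel{y} \in \Ib_d$, and $y \mapsto \rel{y}$ is a bimodule map with $\lt\rel{y} = y$.
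\end{defn}

Let $K_n = \Ib_{n-1} M \subset \Ib_n$. This is the span of the relations applied away from the last letter. If the dot ambiguities of degree at most $n$ are resolvable, then
\begin{equation} \label{eq:span}
\Ib_n = K_n + \sum_\rho \TM_{n-d_\rho} \rel{P_\rho}, \qquad \lt(\Ib_{n-d_\rho}) \rel{P_\rho} \subset K_n.
\end{equation}
The first statement holds by definition, and the second by \eqref{eq:peiffer}.

\subsection{Moving dots past crossings}

The next lemma supplies the free filtered rings that we need.

\begin{lemma} \label{lem:free}
Let $0 \to R \xrightarrow{\iota} E \to M \to 0$ be an exact sequence of bimodules, with $M$ flat as a left module. Then the quotient of the tensor ring of $E$ by the relations $\iota(f) = f$, for $f\in R$, is a free filtered ring on $M$.
\end{lemma}

\begin{proof}
Apply the discussion above to the tensor ring of $E$, with the single relation $\{\iota(f) - f\}$ of degree $1$. Its dot ambiguity is resolvable, and $\lt(\Ib_n)$ is the kernel of $E^{\ot n} \to M^{\ot n}$. It suffices to show that $\lt$ is injective, so assume this in degree $n-1$.

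Since $E$ is left flat, $\Ib_{n-1} \ot E \to E^{\ot n}$ is injective. Hence $\lt$ is injective on $K_n$, and $E^{\ot n}/\lt(K_n) = M^{\ot (n-1)} \ot E$. By \eqref{eq:span}, $\Ib_n/K_n$ is a quotient of $M^{\ot(n-1)} \ot \iota(R)$. The latter injects into $M^{\ot (n-1)} \ot E$, because $E/\iota(R)$ is left flat. So $\lt$ is injective in degree $n$.
\end{proof}

\section{Reduced expressions}
\label{sec:reduced}

\subsection{Coxeter groups and arrangements}

Let $W$ be a groupoid of one of the following two kinds. In each case it has a generating set $S = S^{-1}$, a length function $\ell$, and a set of \emph{cells} $J$, each having a rank and a longest element $w_J$. We compose from left to right. A reader interested only in Coxeter groups can skip the second kind, and read $s^{-1}$ as $s$.

\emph{Coxeter groups.} Here $(W,S)$ is a Coxeter system of any rank, viewed as a groupoid with one object. A cell of rank $r$ is an $r$-element subset $J \subset S$ with $W_J$ finite, and $w_J$ is the longest element of $W_J$.

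\emph{Chamber groupoids.} Let $U$ be an open convex subset of a finite-dimensional real affine space, and let $\HC$ be a set of hyperplanes meeting $U$ which is locally finite in $U$. It cuts $U$ into relatively open convex \emph{faces}, the open ones being \emph{chambers}. Let $G$ be a group of affine maps, possibly trivial, which preserves $U$ and $\HC$ and acts freely on chambers. The objects of $W$ are the $G$-orbits of chambers. The morphisms are the orbits $[C,C']$ of pairs of chambers, with $[C,C'][C',C''] = [C,C'']$. The length of $[C,C']$ is the number of hyperplanes separating $C$ from $C'$, and $S$ is the set of morphisms of length one. A generic segment from $C$ to $C'$ shows that $\ell$ is the word length for $S$.

In this case a cell of rank $r$ is the orbit $J$ of a pair $(C,\tau)$, where $\tau$ is a face of codimension $r$ in the closure of $C$. We set $w_J = [C,C^\tau]$, where $C^\tau$ is the chamber separated from $C$ by exactly the hyperplanes containing $\tau$.

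A \emph{word} is a composable sequence of elements of $S$. We write $w = v \cdot v'$ if $w = vv'$ and $\ell(w) = \ell(v) + \ell(v')$, and we then call the product \emph{reduced}. Let $\Des(w)$ be the set of $s \in S$ such that $w = v \cdot s$ for some $v$. In both cases $\ell(ws) = \ell(w) \pm 1$. Hence $ws$ fails to be reduced exactly when $s^{-1} \in \Des(w)$.

\begin{lemma} \label{lem:ranktwo}
Let $J$ be a cell of rank two.
\begin{enumerate}
\item The element $w_J$ has exactly two reduced expressions $p = p_1 \cdots p_m$ and $q = q_1 \cdots q_m$. We have $m \ge 2$ and $p_m \ne q_m$.
\item The words $p_1^{-1} q_1 \cdots q_{m-1}$ and $p_2 \cdots p_m q_m^{-1}$ are the two reduced expressions of $w_{J'}$, for a cell $J'$ of rank two.
\item If the product $v w_J$ is defined but not reduced, then $\Des(v)$ contains $p_1^{-1}$ or $q_1^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Coxeter groups (1) and (2) are clear, with $J'=J$. Statement (3) is the usual description of minimal coset representatives \cite[\S 2.4]{BB}.

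For arrangements, let $J$ be the orbit of $(C,\tau)$. The chambers around $\tau$ form a $2m$-gon, and $p$ and $q$ are the two paths from $C$ to the opposite vertex. Moving the starting vertex by one step gives (2). For (3), write $v = [B,C]$. Suppose that neither of the two walls of $C$ through $\tau$ separates $B$ from $C$. Then $B$ lies in the same sector around $\tau$ as $C$. So no hyperplane through $\tau$ separates $B$ from $C$, and $v w_J$ is reduced.
\end{proof}

\subsection{The complex of last letters}

\begin{defn}
For $w \in W$, let $\Delta(w)$ be the following $2$-complex. Its vertex set is $\Des(w)$. For each cell $J$ of rank two with $w = v \cdot w_J$ for some $v$, it has an edge joining $p_m$ and $q_m$. For each cell $J$ of rank three with $w = v \cdot w_J$ for some $v$, it has a $2$-cell, attached along the $1$-skeleton of $\Delta(w_J)$.
\end{defn}

The next lemma shows in particular that this attaching map makes sense.

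\begin{lemma} \label{lem:sc}
If $J$ has rank three, then the $1$-skeleton of $\Delta(w_J)$ is a cycle. If $\ell(w) > 0$, then $\Delta(w)$ is connected and simply connected.
\end{lemma}

\begin{proof}
In a Coxeter group, every subset $J \subset \Des(w)$ generates a finite group, and these are exactly the cells with $w = v \cdot w_J$ for some $v$ \cite[\S\S 2.3--2.4]{BB}. So $\Delta(w)$ is the $2$-skeleton of a simplex.

For arrangements, write $w = [B,C]$, and let $\Sigma$ be the finite set of hyperplanes separating $B$ from $C$. Call a proper face of $C$ \emph{lit} if every hyperplane containing it belongs to $\Sigma$. The vertices, edges and $2$-cells of $\Delta(w)$ are the lit faces of codimension $1$, $2$ and $3$. If $B = C^\tau$ with $\tau$ of codimension three, then the lit faces are those with $\tau$ in their closure. They correspond to the proper faces of a pointed three-dimensional cone, which proves the first claim.

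In general, fix a point $o \in B$ and a hyperplane $H_0 \in \Sigma$. The rays from $o$ which meet $C$ cut out an open convex subset $\Omega \subset H_0$. Before reaching $C$, such a ray stays in $U$ and meets exactly the hyperplanes of $\Sigma$. So it enters $C$ at a point of a lit face. Conversely, the ray through a point of a lit face enters $C$ at that point.

Thus the projections from $o$ of the lit faces partition $\Omega$, and a face of codimension $r$ gives a piece of codimension $r-1$. This is a finite polyhedral subdivision. Indeed, the reciprocal of the time at which the ray through $z \in \Omega$ meets $H \in \Sigma$ is an affine function of $z$, and the pieces record which of these functions are smallest. The complex $\Delta(w)$ is the $2$-skeleton of the dual subdivision. A generic path in $\Omega$ meets only pieces of codimension at most one, and a generic homotopy only pieces of codimension at most two. Since $\Omega$ is convex, the lemma follows.
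\end{proof}

\subsection{The ambiguities}

A \emph{braid move} is a replacement $xpy \to xqy$, where $p$ and $q$ are as in Lemma \ref{lem:ranktwo}, in either order. A \emph{quadratic move} is a replacement $x s s^{-1} y \to *$, where the symbol $*$ stands for ``something shorter''. A \emph{path} is a sequence of moves.

\begin{cor} \label{cor:mats}
Any two reduced expressions for $w$ are joined by a path. Any non-reduced word has a path to $*$.
\end{cor}

\begin{proof}
This is the theorem of Matsumoto and Tits, with the usual proof. By induction on length, reduced expressions with the same last letter are joined. Each edge of $\Delta(w)$ gives a braid move which changes the last letter, and $\Delta(w)$ is connected. If $xs$ is the shortest non-reduced prefix of a word, then $x$ is joined to a word ending in $s^{-1}$.
\end{proof}

\begin{defn}
Let $J$ be a cell of rank three. A \emph{Zamolodchikov cycle} for $J$ is a closed path of reduced expressions for $w_J$, such that the moves involving the last letter go exactly once around the boundary cycle of $\Delta(w_J)$.
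\end{defn}

Such a cycle exists, because reduced expressions with the same last letter are joined by moves which do not involve that letter. We fix one for each $J$. Any choice will do.

\begin{example} \label{ex:A3}
In type $A_3$, write $\sim$ for a sequence of commutations. One Zamolodchikov cycle follows the first of these paths forwards and the second backwards:
\begin{gather*}
stsuts \to tstuts \to tsutus \sim tustsu \to tutstu \to utustu,\\
stsuts \sim stusts \to stutst \to sutust \sim ustsut \to utstut \to utsutu \sim utustu.
\end{gather*}
The last letter runs through $s,u,t,s$. This is the ambiguity $stsuts$ of \eqref{eq:eliaslist}.
\end{example}

\begin{defn} \label{def:amb}
The \emph{crossing ambiguities} are the following pairs of paths with common endpoints. The \emph{degree} of each is the length of the words involved.
\begin{itemize}
\item[(X1)] For each $s \in S$, the two quadratic moves on $s s^{-1} s$.
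\item[(X2)] For each cell of rank two and each of the two orderings $(p,q)$, the quadratic move on the first two letters of $p_1^{-1} p$, paired with the path
\[ p_1^{-1} p \;\to\; p_1^{-1} q \;\to\; p_2 \cdots p_m q_m^{-1} q_m \;\to\; * \]
whose last move is on the last two letters.
\item[(X3)] For each cell of rank three, its Zamolodchikov cycle, paired with the constant path.
\end{itemize}
\end{defn}

\section{The diamond lemma}
\label{sec:main}

\subsection{Statement of the lemma}

Assign each summand of $R$ to an object of $W$. For each $s \in S$ let $M_s$ be a bimodule, on which only the summands at the source of $s$ act on the left, and only those at its target act on the right. For a Coxeter group this is no condition. Put $M = \bigoplus_s M_s$. Then $\TM = \bigoplus_x M_x$, where $x = s_1 \cdots s_n$ runs over words and $M_x = M_{s_1} \ot \cdots \ot M_{s_n}$. The empty word at an object contributes the summands of $R$ at that object.

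\begin{defn} \label{def:hecke}
A \emph{Hecke-type ring} for $W$ is the quotient $A = F/I$ of a free filtered ring on $M$ by relations of the following form.
\begin{itemize}
\item For each $s \in S$, a relation $\RC_s$ of degree $2$, with $P_s = M_{s s^{-1}}$.
\item For each cell $J$ of rank two, a relation $\RC_J$ of degree $m$, with $P_J = \{\eta - b_{pq}(\eta) : \eta \in M_p\}$ for some bimodule isomorphism $b_{pq} \co M_p \to M_q$. We put $b_{qp} = b_{pq}^{-1}$.
\end{itemize}
\end{defn}

Suppose that the dot ambiguities of degree at most $n$ are resolvable, and put $M_* = 0$. To a move $e \co x \to x'$ on a word of length $n$ we attach two bimodule maps $b_e \co M_x \to M_{x'}$ and $\delta_e \co M_x \to \Ib_n$. If $\eta$ is the tensor factor where the move takes place, they are
\[ b_e(\xi \ot \eta \ot \xi') = \xi \ot b(\eta) \ot \xi', \qquad \delta_e(\xi \ot \eta \ot \xi') = \xi\, \rel{\eta - b(\eta)}\, \xi'. \]
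Here $b = b_{pq}$ for a braid move, and $b = 0$ for a quadratic move. So $\delta_e$ is what one subtracts when applying the relation, and $b_e$ is the new leading term. For a path $\gamma$ followed by a path $\gamma'$ we set
\begin{equation} \label{eq:compose} b_{\gamma\gamma'} = b_{\gamma'} b_\gamma, \qquad \delta_{\gamma\gamma'} = \delta_\gamma + \delta_{\gamma'} b_\gamma. \end{equation}
A constant path has $b = \id$ and $\delta = 0$. For every path,
\begin{equation} \label{eq:ltdelta} \lt \delta_\gamma(\xi) = \xi - b_\gamma(\xi). \end{equation}

\begin{defn}
A crossing ambiguity $(\gamma,\gamma')$ is \emph{resolvable} if $\delta_\gamma = \delta_{\gamma'}$. In other words, rewriting along the two paths gives results which agree modulo $I_{n-1}$.
\end{defn}

Choose any reduced expression $\un w$ for each $w \in W$, and let $N_n = \bigoplus_{\ell(w) = n} M_{\un w} \subset \TM_n$. By Corollary \ref{cor:mats},
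\begin{equation} \label{eq:Nspans} \TM_n = N_n + \lt(\Ib_n). \end{equation}
Consider the condition
\begin{itemize}
\item[$(B_n)$] for all $k \le n$, the map $\lt$ is injective on $\Ib_k$, and $N_k \cap \lt(\Ib_k) = 0$.
\end{itemize}
It implies that $F_n/I_n$ has associated graded $N_0 \oplus \cdots \oplus N_n$.

\begin{thm} \label{thm:main}
Let $A$ be a Hecke-type ring for a Coxeter group or a chamber groupoid.
\begin{enumerate}
\item Condition $(B_n)$ holds if and only if all dot ambiguities and crossing ambiguities of degree at most $n$ are resolvable.
\item The natural map $\bigoplus_{w \in W} M_{\un w} \to \gr A$ is bijective if and only if all dot ambiguities and crossing ambiguities are resolvable.
\end{enumerate}
\end{thm}

\subsection{The formal part of the proof}

First we deduce (2) from (1). If $(B_n)$ holds for all $n$, then $\gr A = \TM/\lt(\Ib) \cong \bigoplus N_n$. Conversely, suppose that the map in (2) is bijective. Then certainly $N_n \cap \lt(\Ib_n) = 0$. Let $X \in I \cap F_n$. By \eqref{eq:Nspans} we can change $X$ by an element of $I_n$ so that its leading term lies in $N_n$. That leading term maps to zero in $\gr A$, so it is zero, and now $X \in I \cap F_{n-1}$. By induction $I \cap F_n = I_n$ for all $n$, so $\lt$ is injective.

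Next assume $(B_n)$. For $d \le n$ we have $I_d \cap F_{d-1} = I_{d-1}$, so the dot ambiguities of degree $d$ are resolvable. For (X1) and (X2), both paths end at $*$. So $\lt\delta_\gamma = \lt\delta_{\gamma'}$ by \eqref{eq:ltdelta}, and $\delta_\gamma = \delta_{\gamma'}$.

For (X3), let $\gamma$ be a closed path at a reduced word $y$, of length $k \le n$. The map $M_y \to \TM_k/\lt(\Ib_k) \cong N_k$ is injective, since it is given by transport along a path from $y$ to the chosen expression. By \eqref{eq:ltdelta}, $\lt\delta_\gamma$ takes values in $M_y \cap \lt(\Ib_k) = 0$. Hence $\delta_\gamma = 0$.

\subsection{The inductive step}

Now assume that all ambiguities of degree at most $n$ are resolvable. Condition $(B_0)$ is trivial, so we may assume $n \ge 1$ and $(B_{n-1})$. We must show that if $a \in \Ib_n$ and $\lt(a) \in N_n$, then $a = 0$. Write $K = K_n$.

\emph{Step 1: relations away from the last letter.} By $(B_{n-1})$ and \eqref{eq:Nspans}, the map $\lt$ identifies $\Ib_{n-1}$ with a bimodule complement to $N_{n-1}$ in $\TM_{n-1}$. Tensoring with $M$, we see that $\lt$ is injective on $K$, and that
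\[ Q := \TM_n/\lt(K) = \bigoplus_{(u,t)} Z(u,t), \qquad Z(u,t) \cong M_{\un u} \ot M_t. \]
The sum is over composable pairs with $\ell(u) = n-1$ and $t \in S$. By Corollary \ref{cor:mats} and \eqref{eq:ltdelta}, the projection $M_{xt} \to Q$ is an isomorphism onto $Z(u,t)$ for \emph{every} reduced expression $x$ of $u$.

In particular $N_n$ injects into $Q$; call its image $\bar N$. It now suffices to prove that an element of $Y = \Ib_n/K$ whose image in $Q$ lies in $\bar N$ is zero. For then $a \in K$, so that $\lt(a) \in N_n \cap \lt(K) = 0$, and $a=0$.

\emph{Step 2: discarding relations.} By \eqref{eq:span}, $Y$ is spanned by the images of the modules $M_x \rel{P_\rho}$. By \eqref{eq:span} and \eqref{eq:ltdelta}, this image is zero if $x$ is not reduced, and otherwise it depends only on the element $v$ expressed by $x$. Call it $Y(v,s)$ or $Y(v,J)$, according to the relation.

Suppose that $vs$ is not reduced. Then we may take $x$ to end in $s^{-1}$. Ambiguity (X1) for $s^{-1} s s^{-1}$ gives $M_{s^{-1}} \rel{P_s} = \rel{P_{s^{-1}}} M_{s^{-1}}$. Hence $Y(v,s) = 0$.

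Suppose that $v w_J$ is not reduced. By Lemma \ref{lem:ranktwo}(3), after possibly exchanging $p$ and $q$, we may take $x$ to end in $p_1^{-1}$. Let $e$ be the single move in (X2), and let $e_1, e_2, e_3$ be the moves of the other path. Then
\[ \delta_{e_1} = \delta_e - \delta_{e_2} b_{e_1} - \delta_{e_3} b_{e_2} b_{e_1}. \]
The image of $\delta_{e_1}$ is $M_{p_1^{-1}} \rel{P_J}$. The moves $e$ and $e_2$ avoid the last letter, and $e_3$ is a quadratic move on the last two letters. Multiplying on the left by the rest of $x$, we find that $Y(v,J)$ lies in a sum of modules $Y(v',s)$.

Therefore $Y$ is spanned by the $Y(v,s)$ with $vs$ reduced, together with the modules
\[ Y_w = \sum_{w = v \cdot w_J} Y(v,J) \qquad (\ell(w) = n), \]
where $J$ runs over the edges of $\Delta(w)$. The module $Y(v,s)$ maps into $Z(vs,s^{-1})$. The module $Y_w$ maps into $\bigoplus_{t \in \Des(w)} Z(wt^{-1},t)$. These blocks of $Q$ involve pairwise disjoint sets of summands, and $\bar N$ consists of one summand from each block of the second kind. So we can treat each block separately.

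\emph{Step 3: the quadratic blocks.} The module $Y(v,s)$ is a quotient of $M_{\un v} \ot M_s \ot M_{s^{-1}}$. Since $\un v s$ is reduced, this tensor product maps isomorphically onto $Z(vs,s^{-1})$. So $Y(v,s)$ injects into its block, and that block meets $\bar N$ trivially.

\emph{Step 4: the braid blocks.} Fix $w$ of length $n$, and write $Z_t = Z(wt^{-1},t)$ for $t \in \Des(w)$. Let $t_0$ be the last letter of $\un w$. We must show that an element of $Y_w$ which maps into $Z_{t_0}$ is zero.

By Step 1, we can identify $M_y$ with $Z_t$ for each reduced expression $y$ of $w$ ending in $t$. A braid move $e$ which avoids the last letter has $\delta_e$ valued in $K$. It therefore induces the identity of $Z_t$ and the zero map to $Y$. A braid move $xp \to xq$ induces maps
\[ b_\epsilon \co Z_{p_m} \to Z_{q_m}, \qquad \delta_\epsilon \co Z_{p_m} \to Y. \]
These depend only on the corresponding oriented edge $\epsilon$ of $\Delta(w)$, and not on $x$. Indeed, let $\gamma$ be a path from $x$ to another reduced expression. Then $\xi - b_\gamma(\xi) \in \lt(\Ib_{n-m})$ for $\xi \in M_x$. So replacing $\xi$ by $b_\gamma(\xi)$ changes neither the class of $\xi \ot \eta$ in $Q$, for $\eta$ in $M_p$ or $M_q$, nor, by \eqref{eq:span}, the class of $\xi\rel{\eta - b_{pq}\eta}$ in $Y$.

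Extend $(b,\delta)$ to edge paths in $\Delta(w)$ by \eqref{eq:compose}. An edge followed by its reverse gives $(\id,0)$. So does the boundary of a $2$-cell. To see this, write $w = v \cdot w_J$ with $J$ of rank three, and prefix $\un v$ to the Zamolodchikov cycle of $J$. The resulting path has $\delta = 0$ by (X3), and hence $b = \id$ by \eqref{eq:ltdelta}. Its moves involving the last letter trace out the boundary of the $2$-cell, and its other moves contribute nothing.

By Lemma \ref{lem:sc}, any two vertices are therefore joined by an edge path, and $(b,\delta)$ depends only on the endpoints. Let $(b_t,\delta_t)$ be its value on paths from $t$ to $t_0$. Then $\delta_{t_0} = 0$, and $\delta_\epsilon = \delta_t - \delta_{t'} b_\epsilon$ for each edge $\epsilon$ from $t$ to $t'$. The images of the $\delta_\epsilon$ span $Y_w$. So each element of $Y_w$ has the form $\sum_{t \ne t_0} \delta_t(z_t)$, with $z_t \in Z_t$. Its image in $Q$ is
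\[ \sum_{t \ne t_0} z_t - \sum_{t \ne t_0} b_t(z_t), \]
and the second sum lies in $Z_{t_0}$. If the whole image lies in $Z_{t_0}$, then every $z_t$ is zero. This proves Theorem \ref{thm:main}. \qed

\section{Applications to Hecke-type categories}
\label{sec:applications}

\subsection{Colored presentations}

From now on $(W,S)$ is a Coxeter system.

\begin{defn} \label{def:colored}
Let $W$ act on the right on a set of \emph{colors}. For each color $i$ fix a ring $R_i$ with identity $1_i$, and put $R = \bigoplus_i R_i$. Declare some pairs $(i,s)$, drawn as arrows $i \to is$, to be \emph{permitted}. A word is \emph{permitted at $i$} if it traces a path of permitted arrows starting at $i$. We require the two sides of each braid relation to be permitted at the same colors.

A \emph{Hecke-type presentation} defines a ring $A$ generated by $R$ and by elements $T_{i,s} = 1_i T_{i,s} 1_{is}$, one for each permitted arrow. The relations \eqref{eq:pres} are imposed at each color $i$ where the left side is permitted, with coefficients depending on $i$. In \eqref{eq:dot}, the maps $\phi_s, \pa_s \co R_{is} \to R_i$ are additive, $\phi_s(1) = 1$, $\pa_s(1) = 0$, and $\pa_s = 0$ unless $is = i$. We impose \eqref{eq:braid} for one ordering of each pair $\{s,t\}$, with $\lambda \in R_i^\times$. The shorter terms are arbitrary left $R_i$-linear combinations of shorter permitted words with the same initial and final colors.
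\end{defn}

One can regard $A$ as a category whose objects are the colors. With one color and no forbidden arrows, we recover \eqref{eq:pres}. We usually omit colors from the notation. For a permitted word $x = s_1 \cdots s_n$, write $T_x = T_{s_1} \cdots T_{s_n}$ and $\phi_x = \phi_{s_1} \circ \cdots \circ \phi_{s_n}$.

The ambiguity $sfg$ is \emph{resolvable} if, for all $f$ and $g$,
\begin{equation} \label{eq:leibniz} \phi_s(fg) = \phi_s(f)\phi_s(g), \qquad \pa_s(fg) = \phi_s(f)\pa_s(g) + \pa_s(f) g. \end{equation}
This says exactly that \eqref{eq:dot} makes $E = R \oplus \bigoplus R_i T_{i,s}$ into a bimodule. In that case, by Lemma \ref{lem:free}, the ring $F$ defined by \eqref{eq:dot} alone is a free filtered ring on $M = E/R$. The permitted words form a left basis of $F$.

Write each of \eqref{eq:quad} and \eqref{eq:braid} as $r = 0$, where $r \in F$ is the left side $T_x$ minus the right side. Let $I_n$ be defined using the bimodules generated by these elements. The ambiguity $xf$ is \emph{resolvable} if
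\begin{equation} \label{eq:rf} r f - \phi_x(f)\, r \in I_{d-1} \quad \text{for all } f, \end{equation}
where $d$ is the length of $x$. A crossing ambiguity of degree $n$, starting at a word $x$, is \emph{resolvable} if rewriting $T_x$ along its two paths gives results that agree modulo $I_{n-1}$. All these conditions are required at every color where the relevant word is permitted.

\begin{thm} \label{thm:colored}
Given a Hecke-type presentation and any choice of reduced expressions, the following are equivalent.
\begin{enumerate}
\item For each color $i$, the elements $T_{\un w}$ with $\un w$ permitted at $i$ form a basis of $1_i A$ as a left $R_i$-module.
\item The ambiguities $sfg$, $ssf$, $(sts\cdots)f$, \textup{(X1)}, \textup{(X2)} and \textup{(X3)} are resolvable.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, comparing $(T_s f) g$ with $T_s(fg)$ gives \eqref{eq:leibniz}. So we may assume \eqref{eq:leibniz}. By Corollary \ref{cor:mats}, each $T_x$ is equal in $A$ to a combination of chosen words which are no longer than $x$.

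For a braid relation $r = T_p - \lambda T_q - \cdots$, the element $rf - \phi_p(f) r$ has leading term $(\phi_p(f)\lambda - \lambda\phi_q(f)) T_q$. This leading term vanishes under (2), by \eqref{eq:rf}. It also vanishes under (1), because $T_q$ is a unit multiple of a chosen word, up to shorter terms. So in either case $f T_p \mapsto f \lambda T_q$ is a bimodule isomorphism, and $A$ is a Hecke-type ring. Condition (1) now says that $\bigoplus M_{\un w} \to \gr A$ is bijective.

Let $\RC$ be the bimodule generated by the elements $r$ for one fixed word $x$ and all colors. If \eqref{eq:rf} holds, then $\RC \subset \sum Rr + I_{d-1}$. A left linear combination of these $r$ with zero leading term is zero, so $\RC \cap F_{d-1} \subset I_{d-1}$. The converse is clear, since $rf - \phi_x(f)r \in \RC \cap F_{d-1}$. Thus \eqref{eq:rf} is the dot ambiguity of Definition \ref{def:dotamb}. Finally, the maps $\delta_\gamma$ are left linear, so it is enough to compare them on the words $T_x$. Now apply Theorem \ref{thm:main}.
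\end{proof}

When these conditions hold we say that $A$ \emph{has the standard basis}.

\begin{cor} \label{cor:local}
Suppose that the shorter terms in each relation involve only the simple reflections on its left side. For $J \subset S$, let $A_J$ be defined by the generators and relations belonging to $J$. Then $A$ has the standard basis if and only if $A_J$ does for every $J$ with $|J| \le 3$ and $W_J$ finite. If every braid relation has the form $T_p = T_q$, then $|J| \le 2$ suffices.
\end{cor}

\begin{proof}
Words which are independent in $A$ are independent in $A_J$. Conversely, each ambiguity belongs to one of these $A_J$, and if it is resolvable there then it is resolvable in $A$. Undeformed braid relations resolve (X3) trivially.
\end{proof}

Ambiguity (X3) can be long: in type $H_3$ it has degree $15$. Often one only needs its leading term. The next result is in the spirit of Minets's way around the four-strand ambiguity \cite{Minets}.

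\begin{cor} \label{cor:generic}
Let $\gamma$ be a Zamolodchikov cycle, based at a word $y$ of length $n$ which is permitted at $i$. Suppose that all ambiguities involving dots, and all crossing ambiguities of degree less than $n$, are resolvable. Suppose also that, for each shorter word $\un v$ permitted at $i$ with the same final color as $y$, the only $a \in R_i$ satisfying $a\phi_{\un v}(f) = \phi_y(f) a$ for all $f$ is $a=0$. Then \textup{(X3)} is resolvable at $i$ if and only if $b_\gamma(T_y) = T_y$.
\end{cor}

\begin{proof}
Necessity follows from \eqref{eq:ltdelta}. If $b_\gamma(T_y) = T_y$, then $o = \delta_\gamma(T_y)$ lies in $F_{n-1}/I_{n-1}$. By $(B_{n-1})$, this module has a left basis consisting of the permitted $T_{\un v}$ with $\ell(v) < n$. Since $\delta_\gamma$ is a bimodule map, $o f = \phi_y(f) o$. Suppose that $o \ne 0$, and let $a T_{\un v}$ be a nonzero term of $o$ of maximal length. Comparing coefficients of $T_{\un v}$ gives $a\phi_{\un v}(f) = \phi_y(f) a$, a contradiction.
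\end{proof}

For example, suppose that there is one color, that $R$ is a commutative domain, that the $\phi_s$ define a faithful action of $W$, and that every $\lambda$ is $1$. Then (X3) never has to be checked, whatever the shorter terms are.

\subsection{No ambiguity can be omitted}

\begin{thm} \label{thm:sharp}
Fix a Coxeter system and one of the ambiguities in Theorem \ref{thm:colored}(2). There is a Hecke-type presentation which does not have the standard basis, but in which every other ambiguity is resolvable.
\end{thm}

\begin{proof}
Take the colors to be the elements of $W$, with every $R_w = \QM[z]$. Unless stated otherwise, $\phi_s = \id$, $\pa_s = 0$, $T_sT_s = 1$, and the braid relations read $T_p = T_q$. Call an arrow $w \to ws$ \emph{upward} if it increases length. In each example we list all the permitted arrows. The other ambiguities then either have no permitted coloring, or have two outcomes which are visibly equal.

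\emph{The ambiguity $sfg$.} Permit only $1 \to s$, and let $\phi_s$ be linear and unital but not multiplicative.

\emph{The ambiguity $ssf$.} Permit $1 \rightleftarrows s$, and let one of the two maps $\phi_s$ be $z \mapsto 2z$. Then $z = T_sT_s z = 2z$.

\emph{The ambiguity $(sts\cdots)f$.} Permit the upward arrows in $W_{\{s,t\}}$, and let the map $\phi$ on exactly one of them be $z \mapsto 2z$. Then $z T_p = 0$.

\emph{Ambiguity} (X1) \emph{for $s$.} Permit $1 \rightleftarrows s$. Set $T_sT_s = 0$ at the color $1$, and $T_sT_s = 1$ at the color $s$. Then $T_s = 0$.

\emph{Ambiguity} (X2) \emph{for $s(sts\cdots)$.} Let $w_0$ be the longest element of $W_{\{s,t\}}$. Permit the upward arrows in $W_{\{s,t\}}$, together with $s \to 1$ and $w_0 \to sw_0$. Thus the wall of $s$ may be crossed in both directions, and the other $m-1$ walls only away from $\{1,s\}$. A side of the braid relation crosses each wall once, so it is permitted exactly at the colors $1$ and $s$. The word $t(tst\cdots)$ is permitted nowhere, since the $t$-arrows at $1$ and $s$ cannot be reversed. Take $\lambda = -1$ at the color $1$, and $\lambda = 1$ at the color $s$. The long path in (X2) uses each of these two relations once. So a permitted reduced word of length $m-1$ equals its own negative.

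\emph{Ambiguity} (X3) \emph{for $J = \{s,t,u\}$.} Permit the upward arrows in $W_J$, so that there are no quadratic relations. Take $\lambda = -1$ in the braid relation for $\{s,t\}$ which ends at the color $w_J$. The Zamolodchikov cycle uses this relation exactly once. So $T_{\un{w_J}} = -T_{\un{w_J}}$.
\end{proof}

\subsection{Applications to the symmetric group}

We return to the monoidal categories of \cite[\S 5.3]{Elias}. There each strand has a color $a$ and an algebra of dots $R_a$ over a commutative ring $\Bbbk$. Crossings $\sigma_{ab}$ are permitted for certain ordered pairs of colors. Relations of the form \eqref{eq:pres} are imposed on two and three adjacent strands. By the interchange law, each crossing commutes with all crossings and dots on other strands.

The morphisms on $n$ strands therefore have a Hecke-type presentation for $S_n$. Our colors are the sequences of $n$ strand colors, and $R_{(a_1,\ldots,a_n)} = R_{a_1} \ot_\Bbbk \cdots \ot_\Bbbk R_{a_n}$.

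\begin{cor} \label{cor:typeA}
Such a category has the standard basis if and only if the ambiguities
\[ sfg, \quad ssf, \quad stsf, \quad sss, \quad ssts, \quad stss, \quad stsuts \]
are resolvable in every permitted coloring. This remains true if the $R_a$ are noncommutative and the coefficients $\lambda$ are invertible dots. None of the seven types can be omitted, even among the categories considered in \cite{Elias}.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:colored}. For $m=2$, the dot ambiguity and (X2) are resolved by the interchange law. So is (X3) in types $A_1 \times A_1 \times A_1$ and $A_1 \times A_2$, where the cycle slides a distant crossing past a relation and back. For $m=3$, the two cases of (X2) are
\[ * \leftarrow ssts \to stst \to tstt \to *, \qquad * \leftarrow ttst \leftarrow tsts \leftarrow stss \to *, \]
which are the ambiguities $ssts$ and $stss$. In type $A_3$, (X3) is $stsuts$, by Example \ref{ex:A3}. Extra strands play no role. An ambiguity resolvable in the oriented sense of \cite{Elias} is also resolvable in ours, since once the longest words have been treated, only shorter words are rewritten. This proves the first two statements.

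For the last, we give for each type a category without the standard basis in which the other six types are resolvable. Work over $\QM$, and write $a \to b$ if $\sigma_{ab}$ is permitted. Unless stated otherwise, $R_a = \QM$, dots slide through crossings, double crossings equal the identity, and braid relations are undeformed.
\begin{itemize}
\item $sfg$: take $a \to b$ and $R_a = \QM[z]$, with $\phi_{ab}$ unital and linear but not multiplicative.
\item $ssf$: take $a \rightleftarrows b$ and $R_a = \QM[z]$, with $\phi_{ab}(z) = 2z$.
\item $stsf$: take $a \to b$, $a \to c$, $b \to c$ and $R_a = \QM[z]$, with the noncommuting automorphisms $\phi_{ab}(z) = 2z$ and $\phi_{ac}(z) = z+1$.
\item $sss$: take $a \rightleftarrows b$, and set one of the two double crossings equal to $0$.
\item $stss$: take $a \rightleftarrows b$, $a \to c$ and $b \to c$, with $\lambda = -1$ in one of the two braid relations. Reversing the arrows gives an example for $ssts$.
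\end{itemize}
These collapse just as in the proof of Theorem \ref{thm:sharp}.

For $stsuts$, take $a \to a$ and $a \to b$. Impose $\sigma_{aa}^2 = 0$, impose $sts = tst + s - t$ on the coloring $aaa$, and impose $sts = 2\,tst$ on the coloring $aab$. On $aaa$ we have
\[ s(sts) \mapsto stst + ss - st \mapsto tstt - tt + ss \mapsto 0, \]
so $ssts$ is resolvable, and $stss$ is similar. All other ambiguities of the first six types are trivially resolvable.

Let $X$ be the diagram in which a $b$-strand crosses three $a$-strands. Sliding an $aa$-crossing through the $b$-strand multiplies it by $\mu$, where $\mu = 2^{\pm 1}$. Sliding the whole relation $sts - tst - s + t = 0$ through $X$ therefore gives $(\mu^3 - \mu)(s-t)X = 0$. But $sX$ and $tX$ are reduced diagrams for distinct permutations.
\end{proof}

\begin{remark}
One might look for the last example among the one-color categories with $\sigma^2 = \alpha\sigma + \beta$ and $sts = tst + c(s-t)$, where $\alpha,\beta,c \in \Bbbk$. In the arXiv version of \cite[\S 5.2]{Elias}, these are said to have the standard basis only when $c\beta = 0$. In fact they always have it. Over the free extension $\Bbbk[\theta]/(\theta^2 + \alpha\theta + c)$, the element $\sigma + \theta$ satisfies a monic quadratic relation and the undeformed braid relation. So the endomorphism rings become ordinary Hecke algebras. This does not affect the main theorem of \cite{Elias}.
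\end{remark}

\subsection{A further direction}

The examples in Theorem \ref{thm:sharp} use colors and forbidden crossings to isolate one ambiguity from the rest. If every crossing is permitted, ambiguities attached to conjugate parabolic subgroups can interact, and a shorter list may be enough. We have not determined the shortest list for that restricted class of presentations.

\end{document}
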